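\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Chebyshev centers in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We exhibit three compact operators on $\ell_2$ with no Chebyshev
  center in $K(\ell_2)$. More generally, every bounded subset of a
  separable $C^*$-algebra has a Chebyshev center if and only if the
  algebra is the direct sum of a commutative and a finite-dimensional
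  one. We also solve the corresponding problem for three-point sets
  and for compact sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-empty bounded subset of a Banach space $X$.
For $b \in X$ we put
\begin{equation*}
  r(b,F) := \sup_{a \in F} \|a-b\|
  \qquad\text{and}\qquad
  r_X(F) := \inf_{b \in X} r(b,F).
\end{equation*}
The following notions go back to Garkavi \cite{Ga}.

\begin{definition}
  A \emph{(Chebyshev) center} of $F$ in $X$ is a point $b \in X$ with
  $r(b,F) = r_X(F)$. The space $X$ \emph{admits centers} if every
  non-empty bounded subset of $X$ has one.
\end{definition}

The basic existence problem is to decide which of the classical spaces
admit centers. Dual spaces do, by weak$^*$ compactness, and so do $c_0$
and $C(K)$; see Garkavi \cite{Ga} and Zamyatin and Kadets \cite{ZK}.
Ward \cite{Wa} and Amir \cite{Am} extended the last result to
vector-valued functions, the latter for all uniformly convex ranges.
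In the negative direction, Konyagin \cite{Ko} showed that every
non-reflexive space can be renormed so that some three-point set has no
center. There are also counterexamples among the sublattices of
$C[0,1]$ \cite{AMS} and the hyperplanes of $c_0$ \cite{V2}.

Among $C^*$-algebras, then, the commutative ones and the von Neumann
algebras admit centers. Vesel\'y's results on $c_0$-sums \cite{V1,V3}
give centers for finite subsets of $c_0$-sums of matrix algebras.
Thomas \cite{Th} obtained centers in $C(K,X)$ for $K$ extremally
disconnected and $X$ finite-dimensional, and for compact subsets of the
$M$-ideals of such spaces. As far as we know, the problem has remained
open for general $C^*$-algebras, and even for the compact operators
$K(\ell_2)$. These form a proximinal subspace of $B(\ell_2)$ \cite{HK}
and are the noncommutative counterpart of $c_0$.

In this note we settle the problem for all separable $C^*$-algebras.
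Already $K(\ell_2)$ contains a three-point set without a center
(Theorem~\ref{thm:compact-operators}). Every three-point subset of a
separable $C^*$-algebra has a center exactly when each element is the
sum of a central element and an element of an ideal which is a
$c_0$-sum of matrix algebras. In that case all compact sets have centers
(Theorem~\ref{thm:triples}). The algebra admits centers exactly when it
is commutative up to a finite-dimensional direct summand
(Theorem~\ref{thm:bounded}). In place of separability we only need that
the underlying Banach space has no quotient isomorphic to $\ell_\infty$.

Two of our ingredients have precedents. Poor continuity of centers in a
space $X$ is a known source of counterexamples in spaces of $X$-valued
functions and sequences; see \cite{AMS,V1,V3}. Gluing local
perturbations by convex interpolation with disjointly supported Urysohn
functions is a standard device, used for example in \cite{AL}. What we
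add is the rigidity of certain triples of Hilbert space operators, and
the fact that such triples can be placed in every $C^*$-algebra outside
the class described above.

All $C^*$-algebras are complex and need not be unital, and ideals are
closed and two-sided. We write $M_n$ for the $n \times n$ matrices and
$e_{ik}$ for the matrix units. For the general theory we refer to
\cite{Pe}.

\section{Main results}

The negative results rest on the following property of contractions.

\begin{lemma}\label{lem:rigid}
  Let $T$ and $d$ be operators on a Hilbert space with $\|T\| \le 1$
  and $\|T-d\| \le 1$, and let $\xi$ be a vector.
  \begin{enumerate}
  \item\label{it:r1}
    If $\|T\xi\| = \|\xi\|$ and $d\xi = 0$, then $d^*T\xi = 0$.
  \item\label{it:r2}
    If $\|T^*\xi\| = \|\xi\|$ and $d^*\xi = 0$, then $dT^*\xi = 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $S$ is a contraction and $\|S\xi\| = \|\xi\|$, then $S^*S\xi = \xi$,
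  because $1-S^*S \ge 0$ and $\langle (1-S^*S)\xi,\xi\rangle = 0$.
  In \ref{it:r1} we have $(T-d)\xi = T\xi$, so this applies to both $T$
  and $T-d$. Hence
  \begin{equation*}
    d^*T\xi = T^*T\xi - (T-d)^*(T-d)\xi = 0.
  \end{equation*}
  Taking adjoints gives \ref{it:r2}.
\end{proof}

We also use that, by the parallelogram law,
\begin{equation}\label{eq:par}
  \|\xi\| = 1, \quad \|\xi-\zeta\| \le 1, \quad \|-\xi-\zeta\| \le 1
  \quad\Longrightarrow\quad \zeta = 0.
\end{equation}

\begin{theorem}\label{thm:compact-operators}
  Let $u$ be a diagonal unitary operator on $\ell_2$ whose diagonal
  entries $\lambda_k$ are distinct and tend to $1$. Let $P$ be the
  orthogonal projection onto the span of a unit vector $\eta$ with no
  zero coordinate, and put
  \begin{equation*}
    F_0 = \{0,\; 2P,\; 1-u\} \subset K(\ell_2).
  \end{equation*}
  Then $r_{K(\ell_2)}(F_0) = 1$, and the identity is the only
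  $b \in B(\ell_2)$ with $r(b,F_0) \le 1$. In particular, $F_0$ has no
  center in $K(\ell_2)$.
\end{theorem}

\begin{proof}
  The operators $1-a$, $a \in F_0$, are the unitaries $1$, $1-2P$ and
  $u$, so $r(1,F_0) = 1$. Let $Q_n$ be the projection onto the first $n$
  coordinates. For $a \in F_0$ we have
  \begin{equation*}
    \|a-Q_n\| \le \|a - Q_naQ_n\| + \|Q_n(a-1)Q_n\|
    \le \|a-Q_naQ_n\| + 1,
  \end{equation*}
  and $Q_naQ_n \to a$ since $a$ is compact. Thus
  $r_{K(\ell_2)}(F_0) \le 1$. Equality holds because $\|2P\| = 2$.

  Suppose that $r(b,F_0) \le 1$ and put $d = 1-b$. Then $T-d$ is a
  contraction for $T = 1$, $1-2P$ and $u$. Evaluating the first two at
  $\eta$ and using \eqref{eq:par} we get $d\eta = 0$.

  If $d\xi = 0$, then Lemma~\ref{lem:rigid}\ref{it:r1} with $T = u$
  gives $d^*u\xi = 0$, and Lemma~\ref{lem:rigid}\ref{it:r2} with $T=1$
  gives $du\xi = 0$. So $\ker d$ contains $u^n\eta$ for all $n \ge 0$.
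  Since the $\lambda_k$ are distinct,
  \begin{equation*}
    \frac{1}{N}\sum_{n=0}^{N-1} \overline{\lambda_k}^{\,n} u^n\eta
    \longrightarrow \eta_k e_k \qquad (N \to \infty)
  \end{equation*}
  for every $k$, where $e_k$ is the $k$th unit vector.
  As $\eta_k \ne 0$, we conclude that $d = 0$.
\end{proof}

In dimension two the same mechanism produces triples which are
arbitrarily close to each other and have prescribed unique centers.
Let $R_\theta \in M_2$ be the rotation through the angle $\theta$.
For $t \in \mathbb{C}$ with $|t| \le 1$ and $0 < \theta \le 1$ put
\begin{equation*}
  y(t,\theta) = \diag(1,-t)(R_\theta - 1), \qquad
  G(t,\theta) = \{e_{11},\; -e_{11},\; e_{11} + y(t,\theta)\}.
\end{equation*}
Note that $\|y(t,\theta)\| \le \theta$.

\begin{lemma}\label{lem:matrices}
  A matrix $b \in M_2$ satisfies $r(b,G(t,\theta)) \le 1$ if and only if
  $b = te_{22}$.
\end{lemma}

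\begin{proof}
  Subtracting $te_{22}$ from the elements of $G(t,\theta)$ we obtain the
  contractions
  \begin{equation*}
    T_1 = \diag(1,-t), \qquad T_2 = \diag(-1,-t), \qquad
    T_3 = \diag(1,-t)R_\theta.
  \end{equation*}
  This proves one implication. For the other, put $d = b - te_{22}$, so
  that each $T_i-d$ is a contraction. We have $T_1e_1 = T_1^*e_1 = e_1$
  and $T_2e_1 = T_2^*e_1 = -e_1$. Hence $de_1 = d^*e_1 = 0$ by
  \eqref{eq:par}. Since $T_3^*e_1 = R_\theta^*e_1$ is a unit vector,
  Lemma~\ref{lem:rigid}\ref{it:r2} gives $dR_\theta^*e_1 = 0$. The
  vectors $e_1$ and $R_\theta^*e_1$ span $\mathbb{C}^2$, so $d=0$.
\end{proof}

To transfer these examples to other algebras we use the following
standard fact. A non-degenerate representation $B \to B(H)$ of a
$C^*$-subalgebra $B \subset A$ extends to a linear contraction
$A \to B(H)$. Indeed, it is a subrepresentation of the restriction of a
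representation of $A$ \cite[Section~4.1]{Pe}, and one can compress
the latter to $H$.

\begin{definition}\label{def:system}
  An \emph{$M_2$-system} in a $C^*$-algebra $A$ consists of an element
  $h \in A$ and linear contractions $\iota_j \colon M_2 \to A$ and
  $\Phi_j \colon A \to M_2$, $j \in \mathbb{N}$, such that
  \begin{enumerate}
  \item\label{it:s1}
    $\Phi_j(h) = e_{11}$, $\Phi_j\iota_j = \id$, and
    $\Phi_j\iota_k = 0$ for $k \ne j$;
  \item\label{it:s2}
    $\|h + \sum_{j=1}^N \iota_j(m_j - e_{11})\| \le 1$ for all $N$ and
    all contractions $m_1,\dots,m_N \in M_2$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:onto}
  Let $A$ be a $C^*$-algebra in which every three-point set has a center.
  If $A$ contains $K(\ell_2)$ as a $C^*$-subalgebra, or has an
  $M_2$-system, then there is a bounded linear operator from $A$ onto
  $\ell_\infty$.
\end{lemma}

\begin{proof}
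  Assume first that $K(\ell_2) \subset A$. Let
  $\Phi \colon A \to B(\ell_2)$ be a linear contraction which is the
  identity on $K(\ell_2)$. Let $w$ be a diagonal unitary on $\ell_2$,
  and let $b$ be a center of $wF_0$ in $A$. Then
  \begin{equation*}
    r(w^*\Phi(b),F_0) \le r(b,wF_0) = r_A(wF_0)
    \le r_{K(\ell_2)}(wF_0) = 1,
  \end{equation*}
  so $\Phi(b) = w$ by Theorem~\ref{thm:compact-operators}. The unimodular
  sequences span $\ell_\infty$. Hence the operator which sends $a$ to the
  diagonal of $\Phi(a)$ is onto.

  Assume next that $A$ has an $M_2$-system. Given $(t_j)$ in the unit
  ball of $\ell_\infty$, let $y_j = y(t_j,2^{-j})$ and
  \begin{equation*}
    F = \Big\{h,\; -h,\; h + \sum_{j=1}^\infty \iota_j(y_j)\Big\},
    \qquad
    b_N = \sum_{j=1}^N t_j\iota_j(e_{22}).
  \end{equation*}
  Definition~\ref{def:system}\ref{it:s2} with
  $m_j = e_{11} \pm t_je_{22}$ gives $\|h \pm b_N\| \le 1$. The matrices
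  $m_j = e_{11}+y_j-t_je_{22}$ are contractions as well, and they give
  \begin{equation*}
    \Big\|h + \sum_{j=1}^\infty \iota_j(y_j) - b_N\Big\|
    \le 1 + \sum_{j>N}\|y_j\| \le 1 + 2^{-N}.
  \end{equation*}
  Thus $r_A(F) \le 1$. Let $b$ be a center of $F$. Since
  $\Phi_j(F) = G(t_j,2^{-j})$, Lemma~\ref{lem:matrices} shows that
  $\Phi_j(b) = t_je_{22}$ for all $j$. Hence the operator which sends $a$
  to the sequence of $(2,2)$-entries of $\Phi_j(a)$ is onto.
\end{proof}

For the positive results we need to know that centers are stable near
sets of scalars.

\begin{lemma}\label{lem:scalars}
  Let $C \subset \mathbb{C}$ be compact and non-empty, and let $c$ and
  $\rho$ be the center and the radius of the smallest closed disc
  containing it. Suppose that $F \subset B(H)$ has Hausdorff distance at
  most $\delta$ from $\{\zeta 1 : \zeta \in C\}$. If $b \in B(H)$ and
  $r(b,F) \le r(c1,F)$, then
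  \begin{equation*}
    \|b-c1\|^2 \le 4\delta(\rho+\delta).
  \end{equation*}
\end{lemma}

\begin{proof}
  We can write $c$ as a convex combination $\sum_i w_i\zeta_i$ of points
  $\zeta_i \in C$ with $|\zeta_i-c| = \rho$. Otherwise a line would
  separate $c$ from all such points, and moving $c$ slightly towards
  that line would give a smaller disc. Now
  $\|\zeta_i1-b\| \le r(b,F)+\delta \le \rho+2\delta$. For a unit vector
  $\xi$ we therefore get
  \begin{equation*}
    \rho^2 + \|(c1-b)\xi\|^2 = \sum_i w_i\|(\zeta_i1-b)\xi\|^2
    \le (\rho+2\delta)^2. \qedhere
  \end{equation*}
\end{proof}

Let $Z(A)$ be the set of elements commuting with all of $A$. Consider
the ideals of $A$ which are isomorphic to $M_n$ for some $n \ge 2$, and
let $(z_j)_{j \in J}$ be their units. The $z_j$ are mutually orthogonal
projections in $Z(A)$. We denote by $I(A)$ the closed linear span of the
ideals $z_jA$, which is their $c_0$-sum. A family indexed by $J$ tends to
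zero if, for each $\varepsilon>0$, only finitely many of its members have
norm at least $\varepsilon$. We let $\tau_j(a)$ be the normalized trace
of the matrix $az_j$.

\begin{theorem}\label{thm:triples}
  Let $A$ be a $C^*$-algebra which, as a Banach space, has no quotient
  isomorphic to $\ell_\infty$. The following are equivalent.
  \begin{enumerate}
  \item\label{it:t1}
    Every three-point subset of $A$ has a center.
  \item\label{it:t2}
    Every non-empty compact subset of $A$ has a center.
  \item\label{it:t3}
    $A = Z(A) + I(A)$.
  \end{enumerate}
  The implication \ref{it:t3}$\Rightarrow$\ref{it:t2} holds for all
  $C^*$-algebras.
\end{theorem}

\begin{proof}
  Write $I = I(A)$. Clearly \ref{it:t2} implies \ref{it:t1}.
  Assume \ref{it:t1}. By Lemma~\ref{lem:onto}, $A$ has no $M_2$-system
  and does not contain $K(\ell_2)$. We deduce \ref{it:t3} in four steps.

  \medskip\noindent
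  \textbf{Step 1. If $x \in A$ and $x^2=0$, then the spectrum of $|x|$ has
    no non-zero accumulation point.}

  Represent $A$ faithfully on a Hilbert space and let $x = v|x|$ be the
  polar decomposition. Since $x^2=0$, the projections $v^*v$ and $vv^*$
  are orthogonal. Put $\Omega = \sigma(|x|)\setminus\{0\}$. For
  $f \in C_0(\Omega)$ we have $vf(|x|) \in A$, by approximation with
  polynomials vanishing at $0$. Sending $f \otimes e_{11}$,
  $f \otimes e_{21}$, $f \otimes e_{12}$, $f \otimes e_{22}$ to
  \begin{equation*}
    f(|x|), \quad vf(|x|), \quad f(|x|)v^*, \quad vf(|x|)v^*,
  \end{equation*}
  respectively, identifies $C_0(\Omega,M_2)$ with a $C^*$-subalgebra
  of $A$.

  Suppose that $\Omega$ has a non-isolated point. Choose
  $g \in C_0(\Omega)$ with $0 \le g \le 1$ and $g=1$ on an open
  neighborhood $U$ of this point. Then $U$ contains a sequence of
  pairwise disjoint non-empty open sets $V_j$. Choose $\omega_j \in V_j$
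  and $g_j \in C_0(\Omega)$ with $0 \le g_j \le 1$, $g_j(\omega_j)=1$ and
  $g_j = 0$ off $V_j$. Put
  \begin{equation*}
    h = g \otimes e_{11}, \qquad \iota_j(m) = g_j \otimes m,
  \end{equation*}
  and let $\Phi_j \colon A \to M_2$ be a linear contraction extending
  evaluation at $\omega_j$. Then Definition~\ref{def:system}\ref{it:s1}
  holds. The function $h + \sum_{j=1}^N \iota_j(m_j-e_{11})$ takes the
  value
  \begin{equation*}
    (1-g_j(s))e_{11} + g_j(s)m_j
  \end{equation*}
  at $s \in V_j$, $j \le N$, and the value $g(s)e_{11}$ at all other
  points. These are contractions when the $m_j$ are. We have found an
  $M_2$-system, a contradiction.

  \medskip\noindent
  \textbf{Step 2. If $x \in A$ and $x^2=0$, then $x \in I$.}

  Let $\varepsilon>0$, and let $p$ be the spectral projection of $|x|$
  for $[\varepsilon,\infty)$. By Step~1 the indicator function of this
  interval is continuous on $\sigma(|x|)$, so $p$ and $vp$ belong to $A$.
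  Also $p \le v^*v$, $pv = 0$ and $\|x-xp\| \le \varepsilon$. It suffices
  to show that $p \in I$.

  Every infinite-dimensional $C^*$-algebra contains a self-adjoint
  element with infinite spectrum. If $pAp$ were infinite-dimensional, it
  would thus contain such an element $k$ with $p \le k \le 2p$. Then
  $vk \in A$, $(vk)^2 = 0$ and $|vk| = k$, contradicting Step~1. So $pAp$
  is finite-dimensional, and $p$ is a finite sum of non-zero projections
  $e$ with $eAe = \mathbb{C}e$.

  For such a projection, $Ae$ is a Hilbert space with inner product given
  by $\langle a,a'\rangle e = (a')^*a$. Left multiplication identifies the
  ideal generated by $e$ with the compact operators on this space. Since
  $A$ does not contain $K(\ell_2)$, the ideal is isomorphic to some $M_n$.
  It contains the non-zero element $ve$ of square zero, so $n \ge 2$.
  Hence $e \in I$, and therefore $p \in I$.

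  \medskip\noindent
  \textbf{Step 3. The algebra $A/I$ is commutative.}

  Let $a,k \in A$ with $k=k^*$, and let $f,g$ be continuous real functions
  on $\mathbb{R}$ with $fg=0$. With the functional calculus taken in the
  unitization, $f(k)ag(k)$ is an element of $A$ of square zero. By Step~2
  it lies in $I$.

  Represent $A/I$ faithfully on a Hilbert space. Let $\dot a$ and $\dot k$
  be the images of $a$ and $k$, and let $q_\mu$ be the spectral projection
  of $\dot k$ for $(-\infty,\mu]$. For $\lambda>\mu$ we can take $f=1$ on
  $[\lambda,\infty)$ and $g=1$ on $(-\infty,\mu]$. This gives
  $(1-q_\lambda)\dot a q_\mu = 0$. Letting $\lambda \downarrow \mu$ we get
  $(1-q_\mu)\dot a q_\mu = 0$, and the same holds for $\dot a^*$. So
  $\dot a$ commutes with every $q_\mu$, and hence with $\dot k$.

  \medskip\noindent
  \textbf{Step 4. For every $a \in A$ we have
    $az_j - \tau_j(a)z_j \to 0$.}

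  We may assume that $a = a^*$. If the claim fails, there is a sequence of
  distinct indices, which we relabel $j = 1,2,\dots$, such that $az_j$ has
  eigenvalues $\alpha_j$ and $\beta_j$ with $\alpha_j \to \alpha$,
  $\beta_j \to \beta$ and $\alpha \ne \beta$. By symmetry we may assume
  $\alpha \ne 0$. Let $g \colon \mathbb{R} \to [0,1]$ be continuous, equal
  to $1$ near $\alpha$, and equal to $0$ near $\beta$ and at $0$. Put
  $h = g(a) \in A$. After discarding finitely many indices, each matrix
  $hz_j$ has orthonormal eigenvectors $\xi_j$ and $\eta_j$ with
  eigenvalues $1$ and $0$.

  Let $\iota_j \colon M_2 \to z_jA$ identify $M_2$ with the operators on
  the span of $\xi_j,\eta_j$. Let $\Phi_j(a')$ be the compression of
  $a'z_j$ to this span. Then Definition~\ref{def:system}\ref{it:s1} holds.
  The orthogonal projections $p_j = \iota_j(1)$ commute with $h$, and
  $hp_j = \iota_j(e_{11})$. Thus
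  \begin{equation*}
    h + \sum_{j=1}^N \iota_j(m_j-e_{11})
    = \Big(h - \sum_{j=1}^N hp_j\Big) + \sum_{j=1}^N \iota_j(m_j)
  \end{equation*}
  is a block diagonal sum of contractions when the $m_j$ are contractions.
  Again we have an $M_2$-system, a contradiction.

  \medskip\noindent
  \textbf{Conclusion of \ref{it:t1}$\Rightarrow$\ref{it:t3}.}

  By Step~4 we may define
  \begin{equation}\label{eq:E}
    E(a) = a - \sum_{j \in J}\big(az_j - \tau_j(a)z_j\big),
  \end{equation}
  and $a - E(a) \in I$. For $a' \in A$, the commutator of $E(a)$ and $a'$
  belongs to $I$ by Step~3. Its product with each $z_j$ is zero, since
  $E(a)z_j = \tau_j(a)z_j$. So the commutator vanishes, and
  $E(a) \in Z(A)$.

  \medskip\noindent
  \textbf{Proof of \ref{it:t3}$\Rightarrow$\ref{it:t2}.}

  The statement of Step~4 is clear for $a \in Z(A)$ and for $a \in I$.
  Under \ref{it:t3} it therefore holds for all $a$, and \eqref{eq:E}
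  defines a bounded linear map $E \colon A \to Z(A)$ with
  $(\id-E)(A) \subset I$. Write $Z(A) = C_0(L)$. Let $s_j \in L$ be the
  point such that $fz_j = f(s_j)z_j$ for all $f \in Z(A)$.

  Let $F \subset A$ be compact and non-empty. For $s \in L$ put
  $C_s = \{E(a)(s) : a \in F\}$, and let $c(s)$ be the center of $C_s$ in
  $\mathbb{C}$. Since $E(F)$ is compact in $C_0(L)$, the sets $C_s$ depend
  continuously on $s$ in the Hausdorff metric and tend to $\{0\}$ at
  infinity. Lemma~\ref{lem:scalars} with $H = \mathbb{C}$ shows that
  $c \in C_0(L)$.

  For each $j$ choose a center $b_j$ of $Fz_j$ in the finite-dimensional
  algebra $z_jA$. The Hausdorff distance between $Fz_j$ and $C_{s_j}z_j$
  is at most
  \begin{equation*}
    \delta_j = \sup_{a \in F}\|(a-E(a))z_j\|,
  \end{equation*}
  and $\delta_j \to 0$ because $(\id-E)(F)$ is a compact subset of a
  $c_0$-sum. By Lemma~\ref{lem:scalars} we have $b_j - cz_j \to 0$, so
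  \begin{equation*}
    b = c + \sum_{j \in J}(b_j - cz_j)
  \end{equation*}
  is an element of $A$.

  Let $\pi$ be an irreducible representation of $A$. If $\pi(I) \ne 0$,
  then $\pi$ is equivalent to $a \mapsto az_j$ for some $j$, and
  $bz_j = b_j$. If $\pi(I) = 0$, then $\pi$ is a character of the form
  $a \mapsto E(a)(s)$ for some $s \in L$, and $\pi(b) = c(s)$. In both
  cases $\pi(b)$ is a center of $\pi(F)$ in $\pi(A)$. Hence
  \begin{equation*}
    r(b,F) = \sup_\pi r(\pi(b),\pi(F))
    = \sup_\pi r_{\pi(A)}(\pi(F)) \le r_A(F),
  \end{equation*}
  and $b$ is a center of $F$.
\end{proof}

For bounded sets only finitely many of the ideals $z_jA$ are allowed.

\begin{theorem}\label{thm:bounded}
  Let $A$ be a $C^*$-algebra which, as a Banach space, has no quotient
  isomorphic to $\ell_\infty$. Then $A$ admits centers if and only if it
  is the direct sum of a commutative and a finite-dimensional
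  $C^*$-algebra.
\end{theorem}

\begin{proof}
  Suppose that $A$ admits centers. Then $A = Z(A)+I(A)$ by
  Theorem~\ref{thm:triples}. Assume that $J$ is infinite, say
  $\mathbb{N} \subset J$. For $j \in \mathbb{N}$ let
  $\iota_j \colon M_2 \to z_jA$ be the embedding as the upper left corner,
  and let $\Phi_j(a)$ be the upper left $2\times 2$ corner of $az_j$. Put
  \begin{equation*}
    F = \bigcup_{j=1}^\infty \iota_j\big(G(1,1/j)\big), \qquad
    b_N = \sum_{j=1}^N \iota_j(e_{22}).
  \end{equation*}
  Let $m \in G(1,1/j)$. If $j \le N$, then $\|\iota_j(m)-b_N\| \le 1$ by
  Lemma~\ref{lem:matrices}. If $j>N$, then
  $\|\iota_j(m)-b_N\| = \max\{\|m\|,1\} \le 1+1/N$. So $r_A(F) \le 1$.

  By Lemma~\ref{lem:matrices}, a center $b$ of $F$ must satisfy
  $\Phi_j(b) = e_{22}$ for all $j$. This is impossible, since
  $b \in Z(A)+I(A)$ implies $\Phi_j(b) - \tau_j(b)1 \to 0$. Hence $J$ is
  finite. Then $I(A)$ is a finite-dimensional direct summand of $A$, and
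  the complementary summand is isomorphic to the commutative algebra
  $A/I(A)$.

  For the converse, note that finite-dimensional spaces admit centers, and
  that centers in an $\ell_\infty$-sum of two spaces can be chosen
  coordinatewise. It remains to consider $C_0(L)$. This case is known, and
  we include the short argument, which is of the type used by Amir
  \cite{Am}.

  Let $F \subset C_0(L)$ be bounded and non-empty, with radius $r$. Choose
  $b_n$ with $r(b_n,F)^2 \le r^2+4^{-n}$ for $n \ge 1$. Put $c_1 = b_1$ and
  \begin{equation*}
    c_{n+1} = c_n + s_n(b_{n+1}-c_n), \qquad
    s_n = \frac{2^{-n}}{\max\{2^{-n},|b_{n+1}-c_n|\}}.
  \end{equation*}
  Then $c_n \in C_0(L)$ and $\|c_{n+1}-c_n\| \le 2^{-n}$. We show by
  induction that $r(c_n,F)^2 \le r^2+4^{-n}$. At points where $s_n=1$ we
  have $c_{n+1} = b_{n+1}$. At the other points
  $s_n|b_{n+1}-c_n|^2 \ge 4^{-n}$, and for $a \in F$ we get there
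  \begin{align*}
    |a-c_{n+1}|^2
    &= (1-s_n)|a-c_n|^2 + s_n|a-b_{n+1}|^2
      - s_n(1-s_n)|b_{n+1}-c_n|^2 \\
    &\le r^2 + s_n4^{-n-1}.
  \end{align*}
  This completes the induction, and $\lim_n c_n$ is a center of $F$.
\end{proof}

Theorems~\ref{thm:triples} and \ref{thm:bounded} apply to every
$C^*$-algebra of density less than the continuum, and in particular to
the separable ones. They also apply to scattered $C^*$-algebras of any
density. Indeed, these are Asplund spaces \cite{Ch}, and quotients of
Asplund spaces are Asplund. The bound on the density is optimal, since
$B(\ell_2)$ admits centers and has density continuum.

\section{Questions and remarks}

Our results leave the following problems open.

\begin{enumerate}
\item\label{it:q1}
  Is there an algebraic description of the $C^*$-algebras that admit
  centers, with no restriction on their size? Do all $AW^*$-algebras
  admit centers?
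\item\label{it:q2}
  For which compact Hausdorff spaces $K$ does $C(K,M_2)$ admit centers?
  It suffices that $K$ is extremally disconnected \cite{Th}. For
  metrizable $K$ the answer is the finite ones, by
  Theorem~\ref{thm:bounded}.
\item\label{it:q3}
  Does $K(\ell_p)$ contain a three-point set without a center when
  $1<p<\infty$ and $p \ne 2$?
\end{enumerate}

\begin{remark}
  The three operators in Theorem~\ref{thm:compact-operators} can be
  replaced by self-adjoint ones. The map
  $a \mapsto \left(\begin{smallmatrix} 0 & a \\ a^* & 0
    \end{smallmatrix}\right)$
  is a real-linear isometry of $K(\ell_2)$ into $K(\ell_2\oplus\ell_2)$.
  So the image of $F_0$ has radius at most $1$, and the upper right corner
  of a center of this image would be a compact center of $F_0$.
\end{remark}

\begin{remark}
  Vesel\'y's class (GC) consists of the spaces in which finite sets have
  centers for all choices of positive weights \cite{V1}. It was shown in
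  \cite{GC} that this is equivalent to the existence of ordinary centers
  for all finite sets. Thus Theorem~\ref{thm:triples} also identifies the
  separable $C^*$-algebras in (GC).
\end{remark}

\begin{example}
  If $I(A)=0$, then condition \ref{it:t3} of Theorem~\ref{thm:triples}
  says that $A$ is commutative. So there are three-point sets without a
  center in $C([0,1],M_n)$ for $n \ge 2$, and in every separable simple
  infinite-dimensional $C^*$-algebra. In $c_0(M_2)$ all compact sets have
  centers, but some bounded set does not. A Banach space with the latter
  behavior was constructed in \cite{V3}.
\end{example}

In connection with Question~\ref{it:q1}, we note that
Lemma~\ref{lem:matrices} is also useful for algebras not covered by
Theorem~\ref{thm:bounded}.

\begin{example}
  The Calkin algebra does not admit centers. Let $W$ be the set of finite
  binary words and let $Q = B(\ell_2(W))/K(\ell_2(W))$. We realize the
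  Calkin algebra as $M_2 \otimes Q$. For $x \in \{0,1\}^{\mathbb{N}}$ let
  $x|k$ be the initial segment of length $k$. Let $p_x \in Q$ be the image
  of the projection onto the closed span of the unit vectors $e_{x|k}$,
  $k \in \mathbb{N}$. The $p_x$ are mutually orthogonal. Fix a countable
  dense set $D = \{x_1,x_2,\dots\}$ in $\{0,1\}^{\mathbb{N}}$, listed
  without repetition, and put
  \begin{equation*}
    F = \bigcup_{j=1}^\infty \big(G(1,1/j)\otimes p_{x_j}\big)
    \;\cup\; \bigcup_{x \notin D} \big(G(0,1)\otimes p_x\big).
  \end{equation*}
  The elements of $G(0,1)$ are contractions. As in the proof of
  Theorem~\ref{thm:bounded}, the element
  $b_N = e_{22}\otimes\sum_{j=1}^N p_{x_j}$ satisfies
  $r(b_N,F) \le 1+1/N$. So the radius of $F$ is at most $1$.

  Suppose that $b$ is a center of $F$, and let $S \in B(\ell_2(W))$ be a
  lift of its $(2,2)$-entry. Given $x$ and a free ultrafilter
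  $\mathcal{U}$ on $\mathbb{N}$, the map
  $T \mapsto \lim_{\mathcal{U}}\langle Te_{x|k},e_{x|k}\rangle$ induces a
  state $\omega$ on $Q$ with $\omega(p_x)=1$. Apply the contraction
  $\id\otimes\,\omega$ and Lemma~\ref{lem:matrices}. Since $\mathcal{U}$
  is arbitrary, we find that
  \begin{equation*}
    \lim_{k\to\infty} \langle Se_{x|k},e_{x|k}\rangle = \chi_D(x)
    \qquad\text{for every } x.
  \end{equation*}
  Thus $\chi_D$ is a pointwise limit of a sequence of continuous functions
  on the Cantor set. This contradicts Baire's theorem, since $\chi_D$ has
  no point of continuity.
\end{example}

\end{document}
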